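\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[The algebraic Sato-Tate conjecture in dimension at most 3]
{A short proof of the algebraic Sato-Tate conjecture in dimension at most 3}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Banaszak and Kedlaya that the algebraic Sato-Tate group of an abelian variety of dimension at most 3 over a number field is its twisted Lefschetz group. The proof also establishes the Mumford-Tate conjecture for these varieties and the equality of their Hodge and Lefschetz groups. It makes no distinction between simple and nonsimple varieties, or between types of endomorphism algebras. We show that the difference of Frobenius and Verschiebung at a suitable prime of degree one lies in the Lie algebra of the $l$-adic monodromy group. By Faltings's theorem, these differences span the Lie algebra of the Lefschetz group.
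\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a $g$-dimensional abelian variety over a number field $F$, and let $l$ be a prime. The Galois action on the $l$-adic Tate module of $A$ preserves a polarization up to scalars, and it normalizes the algebra of geometric endomorphisms in a prescribed way. These two constraints define an algebraic group over $\Q$, the \emph{twisted decomposable Lefschetz group} of Banaszak and Kedlaya \cite{BK}. Their \emph{algebraic Sato-Tate conjecture}, which builds on Serre \cite[\S 8]{Se12}, predicts that the symplectic part of the Zariski closure of the Galois image comes from a group over $\Q$ independent of $l$. For $g \leq 3$, they show that the conjecture holds and that this group is the twisted Lefschetz group \cite[Theorem~6.10]{BK}.\footnote{We use the numbering of the arXiv version of \cite{BK}.} The classification of Sato-Tate groups of abelian surfaces and threefolds \cite{FKRS, FKS} starts from this theorem.

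The proof in \cite{BK} proceeds by cases. It takes the Hodge groups from the classification of Moonen and Zarhin \cite{MZ}, treats simple varieties using results of Serre, Chi, and Tankeev, and treats products following Imai and Hazama. It also uses Faltings's theorem, Bogomolov's openness theorem, and Deligne's theorem on absolute Hodge cycles. Some of these steps are now covered by more general results: see Lombardo \cite{Lo} and Commelin \cite{Co} for products, and Cantoral-Farf\'an and Commelin \cite{CC} for the passage from the Mumford-Tate conjecture to the algebraic Sato-Tate conjecture. These results leave the analysis of the simple varieties in place.

In this paper we prove the whole of \cite[Theorem~6.10]{BK} by one argument that applies to every $A$ with $g \leq 3$ (see Theorem~\ref{main}). Write $x^\dagger$ for the adjoint of an operator $x$ with respect to the polarization. The Lie algebra of the Lefschetz group is the image of the commutant of the endomorphism algebra under the \emph{linear} map $x \mapsto x - x^\dagger$. After a finite extension of $F$, this commutant is spanned by Frobenius elements at primes of degree one. It is therefore enough to show, for one such element $x$ at a time, that $x - x^\dagger$ is tangent to the algebraic group generated by $x$. This is a statement about Weil numbers, and it comes down to the cross product of two vectors with entries in $\{0, \pm 1\}$. The same computation determines the Hodge group.

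The arithmetic inputs are the theorems of Weil, Faltings, and Chebotarev. Beyond these we use only textbook facts. In particular, we make no appeal to the Albert classification, the classification of simple Lie algebras or their representations, complex multiplication, $p$-adic Hodge theory, or absolute Hodge cycles.

Several ingredients come from earlier work. The study of monodromy through multiplicative relations among Frobenius eigenvalues is due to Zarhin \cite{Z79} and to Serre, in his theory of Frobenius tori \cite{Se81} (see also \cite{Ch}). We detect relations using slope vectors, as in \cite[\S 3.1]{DKZ}. For Frobenius polynomials, Proposition~\ref{Weil numbers} can be deduced from Zarhin's classification of such relations in dimension at most 3 \cite[Theorem~1.1]{Z}; working over a prime field allows a short direct proof. Lemma~\ref{involutions} is a form of an argument with Hodge cocharacters familiar from \cite{Se79, P}, and the simple CM case of Proposition~\ref{Hodge} is in \cite[Example~3.7]{R}. The description of the Lefschetz group by classical groups is standard \cite{Mu}, and the passage from the identity component to the full group follows \cite[\S\S 5--6]{BK}. What we have not found elsewhere is the use of $x \mapsto x - x^\dagger$ to pass directly from individual tori to the whole Lie algebra. This is the step that removes the case analysis.

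We fix notation in \S 2 and treat Weil numbers in \S 3. We compute the Hodge group in \S 4, bound the monodromy group from below in \S 5, and conclude in \S 6. We do not revisit the higher-dimensional families or the motivic constructions of \cite{BK}.

\section{Lefschetz groups, Hodge groups, and monodromy groups}

We first define the groups to be compared and state the general results that we quote. Throughout, $A/F$ has dimension $g \geq 1$ and is equipped with a polarization defined over $F$. We fix $\overline{F} \subset \C$, and $K \subset \overline{F}$ denotes a finite extension of $F$, with absolute Galois group $G_K$.

\begin{definition}
Put $V := H_1(A(\C), \Q)$ and $D := \End_{\overline{F}}(A) \otimes \Q$. The polarization gives a nondegenerate alternating form $\psi$ on $V$. Write $Sp \subset GSp$ for its groups of isometries and similitudes, and $\G_m \subset GSp$ for the homotheties. Let $x \mapsto x^\dagger$ be the adjoint involution of $\psi$ on $\End(V)$. A similitude $x$ with multiplier $m$ satisfies $x^\dagger = m x^{-1}$.

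Let $B$ be the commutant of $D$ in $\End(V)$. The involution $\dagger$ preserves $D$, on which it is the Rosati involution, so it also preserves $B$.
\end{definition}

\begin{definition}
Let $L_e/K$ be the finite Galois extension cut out by the action of $G_K$ on $D$. For $\tau \in G(L_e/K)$, define the closed subscheme
\[
DL_K^\tau(A) := \{ x \in Sp : \, x \beta x^{-1} = \tau(\beta) \text{ for all } \beta \in D \}.
\]
The \emph{twisted decomposable Lefschetz group} $DL_K(A)$ is the disjoint union of these subschemes. The one indexed by the identity is the group
\[
DL_{\overline{F}}(A) = \{ b \in B : \, b^\dagger b = 1 \},
\]
whose identity component is the \emph{Lefschetz group} $L(A)$. Thus
\begin{equation}\label{Lie L}
\Lie L(A) = \{ b \in B : \, b^\dagger = -b \} = \{ b - b^\dagger : \, b \in B \}.
\end{equation}
\end{definition}

\begin{definition}
Let $\nu$ be the cocharacter of $Sp_{\C}$ with weights $1$ and $-1$ on the two summands of the Hodge decomposition $V_{\C} = H^{-1,0} \oplus H^{0,-1}$. The \emph{Hodge group} $H(A)$ is the smallest algebraic $\Q$-subgroup of $Sp$ through which $\nu$ factors over $\C$. The \emph{Mumford-Tate group} is $MT(A) = \G_m \cdot H(A)$.
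\end{definition}

\begin{remark}\label{Hodge span}
The group $H(A)$ is connected and reductive, and its commutant in $\End(V)$ is $D$ \cite[\S 17.3]{BL}. Hence $H(A) \subseteq L(A)$, and by the double centralizer theorem $H(A)(\C)$ spans the vector space $B_{\C}$.
\end{remark}

\begin{definition}\label{monodromy}
Identify $V_l := T_l(A) \otimes_{\Z_l} \Q_l$ with $V \otimes \Q_l$. The Galois action gives a representation $\rho_l : G_K \to GSp(\Q_l)$ whose multiplier is the cyclotomic character. Let $G_{l,K}^{alg}$ be the Zariski closure of its image, and put
\[
G_{l,K,1}^{alg} := G_{l,K}^{alg} \cap Sp_{\Q_l}
\]
as in \cite[(3.1)]{BK} and \cite[\S 2.2]{FKS} (see also Remark~\ref{two definitions}).
\end{definition}

The \emph{Mumford-Tate conjecture} asserts that $(G_{l,K}^{alg})^\circ = MT(A)_{\Q_l}$ for all $l$. The \emph{algebraic Sato-Tate conjecture} asks for a $\Q$-subgroup $AST_K(A)$ of $Sp$, with reductive identity component, such that $G_{l,K,1}^{alg} = AST_K(A)_{\Q_l}$ for all $l$. We will use the following two theorems, which hold in every dimension.

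\begin{theorem}[Weil; see {\cite[\S\S 19, 21]{M}}]\label{Weil}
Let $\sigma \in G_K$ be an arithmetic Frobenius element at a prime of good reduction whose norm $q$ is prime to $l$. Then $\rho_l(\sigma)$ is semisimple. Its characteristic polynomial has integer coefficients, and all complex roots of this polynomial have absolute value $\sqrt{q}$.
\end{theorem}

\begin{theorem}[Faltings {\cite[S\"atze 3, 4]{F}}]\label{Faltings}
The representation of $G_K$ on $V_l$ is semisimple, with commutant $\End_K(A) \otimes \Q_l$. In particular, if $K = L_e$, then by the double centralizer theorem $\rho_l(G_K)$ spans $B_{\Q_l}$.
\end{theorem}

Our lower bounds for the Hodge group and the monodromy group both come from the following observation.

\begin{lemma}\label{linear}
Let $k$ be a field of characteristic $0$ and let $G$ be an algebraic subgroup of $GL(V_k)$. Suppose that $B_k$ is spanned by elements $x$ such that $x - x^\dagger \in \Lie G$. Then $L(A)_k \subseteq G$.
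\end{lemma}

\begin{proof}
The map $x \mapsto x - x^\dagger$ is linear, so \eqref{Lie L} gives $\Lie L(A)_k \subseteq \Lie G$. Since $L(A)$ is connected and the characteristic is $0$, the inclusion of groups follows.
\end{proof}

\section{Some remarks on Weil numbers}

This section is elementary and does not involve $A$. Its aim is to show that Weil numbers of small degree over a prime field satisfy only the obvious multiplicative relations, provided that they generate a torsion-free group.

\begin{lemma}\label{cube}
Let $1 \leq r \leq 3$, and let $S \subseteq \{0, \pm 1\}^r$ be a nonempty set of vectors, all having the same number of zero entries. If $S$ does not span $\Q^r$, then some nonzero $n \in \{0, \pm 1\}^r$ is orthogonal to $S$.
\end{lemma}

\begin{proof}
Suppose first that $S$ consists of multiples of a single $s \in S$. If some $s_i$ is zero, let $n$ be the coordinate vector $e_i$. If not, then $r \geq 2$ and we take $n = s_1 e_1 - s_2 e_2$.

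Otherwise $r = 3$ and $S$ spans a plane, with basis $s, t \in S$. The cross product $s \times t$ is nonzero and orthogonal to $S$, and its entries lie in $\{0, \pm 1, \pm 2\}$. We take $n = s \times t$ unless some entry, say $s_1 t_2 - s_2 t_1$, is $\pm 2$. In that case $s_1, s_2, t_1, t_2$ are all nonzero, so $s_3$ and $t_3$ are both zero or both nonzero. Then $s \equiv t \pmod 2$, every entry of $s \times t$ is even, and we take $n = \frac{1}{2}(s \times t)$.
\end{proof}

\begin{proposition}\label{Weil numbers}
Let $p$ be a prime, and let $P$ be a nonconstant monic integer polynomial of degree at most $6$ whose complex roots all have absolute value $\sqrt{p}$. Assume that the multiplicative group $\Phi$ generated by the roots is torsion-free. Then no root is real. Moreover, if $\alpha_1, \overline{\alpha}_1, \dots, \alpha_r, \overline{\alpha}_r$ are the distinct roots, then $p, \alpha_1, \dots, \alpha_r$ are multiplicatively independent.
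\end{proposition}

\begin{proof}
The group $\Phi$ is stable under $G_{\Q}$. If it contained one of $\pm\sqrt{p}$, it would contain both, and hence $-1$. Therefore
\begin{equation}\label{not a square}
p \text{ is not a square in } \Phi.
\end{equation}
In particular no root is real, and $1 \leq r \leq 3$. Put $\gamma_i := \alpha_i / \overline{\alpha}_i = \alpha_i^2 / p$.

Let $v$ be a valuation of the splitting field of $P$ with $v(p) = 1$. The roots, counted with multiplicity, are permuted by $\alpha \mapsto \overline{\alpha} = p/\alpha$, so at most three of them have valuation less than $1/2$. Since the Newton polygon of $P$ has integral vertices, the number of roots of a given valuation is divisible by the denominator of that valuation. Every rational number strictly between $0$ and $1/2$ has denominator at least $3$. Hence at most one valuation less than $1/2$ occurs, and by symmetry the nonzero numbers among the $v(\gamma_i) = 2v(\alpha_i) - 1$ have the same absolute value. That is, $(v(\gamma_1), \dots, v(\gamma_r))$ is a positive multiple of a vector $s_v \in \{0, \pm 1\}^r$.

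Let $S$ be the set of all $s_v$. The Galois group of $P$ acts transitively on the valuations $v$ and permutes the pairs $\{\alpha_i, p/\alpha_i\}$, so all vectors in $S$ have the same number of zero entries. We claim that $S$ spans $\Q^r$.

If not, choose $n$ as in Lemma~\ref{cube}. The number $\prod \gamma_i^{n_i}$ is a unit at the primes above $p$ by the choice of $n$, and at all other primes because each root divides $p$. All its conjugates have absolute value $1$. By Kronecker's theorem it is a root of unity, and since it lies in $\Phi$ it equals $1$. After renumbering and exchanging some $\alpha_i$ with $\overline{\alpha}_i$, this relation reads
\[
(\alpha_1 \cdots \alpha_m)^2 = p^m, \qquad m \in \{1, 2, 3\}.
\]
For odd $m$ this contradicts \eqref{not a square}. For $m = 2$ it gives $\alpha_1 \alpha_2 = p$ because $\Phi$ is torsion-free, and this contradicts $\alpha_2 \neq \overline{\alpha}_1$. The claim follows.

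Finally, suppose that $p^{a_0} \alpha_1^{a_1} \cdots \alpha_r^{a_r} = 1$ with $a_i \in \Z$. Dividing by the complex conjugate gives $\prod \gamma_i^{a_i} = 1$, so $(a_1, \dots, a_r)$ is orthogonal to $S$. It is therefore zero, and then $a_0 = 0$ as well.
\end{proof}

\section{The Hodge group and the Lefschetz group}

We now show that $H(A) = L(A) = DL_{\overline{F}}(A)$ when $g \leq 3$. In this section we put $H := H(A)_{\C}$ and $\fh := \Lie H \subseteq \End(V_{\C})$.

\begin{definition}
A \emph{sign operator} is an element $s \in \fh$ with $s^2 = 1$ in $\End(V_{\C})$. An example is the derivative $s_0$ of $\nu$, which acts by $1$ on $H^{-1,0}$ and by $-1$ on $H^{0,-1}$.
\end{definition}

\begin{lemma}\label{involutions}
The Lie algebra $\ft$ of any maximal torus of $H$ is spanned by sign operators.
\end{lemma}

\begin{proof}
The conjugates of the image of $\nu$ under $\mathrm{Aut}(\C)$ generate a closed connected subgroup of $H$ which is defined over $\Q$, and so equals $H$. Hence the Lie algebra $\fh$ is generated by the conjugates of $s_0$ \cite[\S 7]{Bor}, all of which are sign operators.

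Write $\fh = \fz \oplus \bigoplus_j \fh_j$ with $\fz$ the center and the $\fh_j$ simple, and correspondingly $\ft = \fz \oplus \bigoplus_j \ft_j$. The span $\fs$ of the sign operators in $\ft$ is stable under the Weyl group of each $\fh_j$, which acts irreducibly and nontrivially on $\ft_j$ and trivially on the other summands. If some $s \in \fs$ has a nonzero component in $\ft_j$, then $\fs$ contains a nonzero element $w(s) - s$ of $\ft_j$, and hence all of $\ft_j$. Thus $\fs = \fz' \oplus \bigoplus_{j \in J} \ft_j$ for some subspace $\fz' \subseteq \fz$ and some set $J$.

Every sign operator is semisimple, so it is $H$-conjugate to one in $\ft$. It therefore lies in the $H$-stable subalgebra $\fz' \oplus \bigoplus_{j \in J} \fh_j$. This subalgebra must then be $\fh$, and so $\fs = \ft$.
\end{proof}

\begin{proposition}\label{Hodge}
If $g \leq 3$, then $H(A) = L(A)$.
\end{proposition}

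\begin{proof}
Let $T$ be a maximal torus of $H$, with Lie algebra $\ft$. The weights of $\ft$ on $V_{\C}$ are stable under negation because $T \subseteq Sp_{\C}$, and they are nonzero because $\ft$ contains a sign operator. Let $\pm\chi_1, \dots, \pm\chi_r$ be the distinct weights, so that $r \leq 3$. Let $S \subseteq \{\pm 1\}^r$ consist of the vectors $(\chi_1(s), \dots, \chi_r(s))$, where $s$ runs over the sign operators in $\ft$.

Suppose that $S$ does not span $\Q^r$, and choose $n$ as in Lemma~\ref{cube}. Being orthogonal to a vector with odd entries, $n$ has an even number of nonzero entries, hence exactly two. By Lemma~\ref{involutions} we get $\chi_i = \pm\chi_j$ for some $i \neq j$, a contradiction.

The $\chi_i$ are therefore linearly independent. Consequently $\ft$ contains every operator which acts by opposite scalars on each pair of opposite weight spaces. For $x \in T(\C)$, the operator $x - x^\dagger = x - x^{-1}$ is of this kind, so it lies in $\fh$. The union of the maximal tori is Zariski dense in $H$, so it spans $B_{\C}$ by Remark~\ref{Hodge span}. Lemma~\ref{linear} now gives $L(A) \subseteq H(A)$, and the reverse inclusion is in Remark~\ref{Hodge span}.
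\end{proof}

\begin{proposition}\label{connected}
If $g \leq 3$, then $DL_{\overline{F}}(A)$ is connected.
\end{proposition}

\begin{proof}
By Remark~\ref{Hodge span} we have $B_{\C} = \prod_W \End(W)$, where $W$ runs over the distinct irreducible constituents of the $H$-module $V_{\C}$. The involution $\dagger$ permutes the factors, and $DL_{\overline{F}}(A)_{\C}$ decomposes accordingly. A pair of exchanged factors contributes $GL(W)$. On a stable factor, $\dagger$ is the adjoint for a nondegenerate alternating or symmetric form on $W$, unique up to a scalar, and the contribution is $Sp(W)$ or $O(W)$. We need only exclude $O(W)$.

Suppose that it occurs. The projection onto the $W$-isotypic part of $V_{\C}$ is self-adjoint, so $\psi$ is nondegenerate on this part. Since $\psi$ is alternating, this part cannot be a single copy of $W$. Hence $\dim W \leq g \leq 3$. Next, $s_0$ acts on $W$ as an invertible element of $\mathfrak{so}(W)$, so $\dim W$ is even. Thus $\dim W = 2$, and the connected group $H$ acts on $W$ through the commutative group $SO_2$. This contradicts the irreducibility of $W$.
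\end{proof}

\section{Frobenius elements and the monodromy group}

We turn to the Galois side, where the tori generated by Frobenius elements take the place of the maximal tori of the Hodge group.

\begin{proposition}\label{lower bound}
If $g \leq 3$, then $G_{l,K}^{alg}$ contains $(\G_m \cdot L(A))_{\Q_l}$ for every $l$.
\end{proposition}

\begin{proof}
Enlarging $K$ can only shrink $G := G_{l,K}^{alg}$, so we may assume that all endomorphisms and all $l^2$-torsion points of $A$ are defined over $K$. Consider the primes of $K$ of good reduction whose norm is a prime number other than $l$. Let $X \subseteq \rho_l(G_K)$ be the set of images of all arithmetic Frobenius elements at these primes. These primes have density one, so $X$ is dense in $\rho_l(G_K)$ by the Chebotarev density theorem. By Theorem~\ref{Faltings}, $X$ spans $B_{\Q_l}$.

Let $x \in X$ come from a prime of norm $p$. Since $x \equiv 1 \pmod{l^2}$ on $T_l(A)$, its eigenvalues lie in the torsion-free group $1 + l^2 \overline{\Z}_l$. By Theorem~\ref{Weil} and Proposition~\ref{Weil numbers}, $x$ is diagonalizable over $\overline{\Q}_l$, and its distinct eigenvalues can be listed as $\alpha_1, p/\alpha_1, \dots, \alpha_r, p/\alpha_r$ with $p, \alpha_1, \dots, \alpha_r$ multiplicatively independent.

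Let $T$ be the torus of dimension $r+1$ over $\overline{\Q}_l$ whose point $(t_0, t_1, \dots, t_r)$ acts by $t_i$ on the $\alpha_i$-eigenspace of $x$ and by $t_0/t_i$ on the $(p/\alpha_i)$-eigenspace. Then $x$ is the point $(p, \alpha_1, \dots, \alpha_r)$, which lies in the kernel of no nontrivial character of $T$. Hence the powers of $x$ are Zariski dense in $T$, and $T \subseteq G_{\overline{\Q}_l}$.

The points $(t^2, t, \dots, t)$ of $T$ are the homotheties, so $G$ contains $\G_m$. The operator $x - x^\dagger = x - p x^{-1}$ acts on the $i$-th pair of eigenspaces by the opposite scalars $\pm(\alpha_i - p/\alpha_i)$. It therefore lies in the Lie algebra of the subtorus $t_0 = 1$, and so in $\Lie G$. By Lemma~\ref{linear}, $G$ contains $L(A)_{\Q_l}$.
\end{proof}

\section{The algebraic Sato-Tate conjecture in dimension at most 3}

It remains to account for the components. The following proposition holds in any dimension, and it contains the criterion of \cite[Theorem~6.1]{BK}.

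\begin{proposition}\label{components}
Suppose that $G_{l,K}^{alg}$ contains $(\G_m \cdot DL_{\overline{F}}(A))_{\Q_l}$. Then each scheme $DL_K^\tau(A)$ is nonempty, and
\[
G_{l,K}^{alg} = (\G_m \cdot DL_K(A))_{\Q_l}, \qquad G_{l,K,1}^{alg} = DL_K(A)_{\Q_l}.
\]
\end{proposition}

\begin{proof}
We work with points over $\overline{\Q}_l$. Let $\sigma \in G_K$ have image $\tau \in G(L_e/K)$, and write $\rho_l(\sigma) = c u$ with $c$ a scalar and $u \in Sp$. For $\beta \in D$ we have $\rho_l(\sigma) \beta \rho_l(\sigma)^{-1} = \tau(\beta)$, so $u \in DL_K^\tau(A)$. This shows that $G_{l,K}^{alg} \subseteq \G_m \cdot DL_K(A)$.

Conversely, by hypothesis $G_{l,K}^{alg}$ contains $u = c^{-1} \rho_l(\sigma)$, and with it the coset $u \cdot DL_{\overline{F}}(A) = DL_K^\tau(A)$. Every $\tau$ arises from some $\sigma$, which gives the nonemptiness and the first equality. The second follows on intersecting with $Sp$, since $\G_m \cap Sp = \{\pm 1\}$ is contained in $DL_K(A)$.
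\end{proof}

\begin{theorem}\label{main}
Suppose that the abelian variety $A/F$ has dimension at most $3$. Then the following hold for every finite extension $K/F$ and every prime $l$.
\begin{itemize}
\item[1.] $H(A) = L(A) = DL_{\overline{F}}(A)$.
\item[2.] $(G_{l,K}^{alg})^\circ = MT(A)_{\Q_l}$.
\item[3.] $G_{l,K,1}^{alg} = DL_K(A)_{\Q_l}$.
\end{itemize}
Thus $A$ satisfies the Mumford-Tate conjecture and the algebraic Sato-Tate conjecture. The group $AST_K(A) = DL_K(A)$ has identity component $H(A)$ and component group $G(L_e/K)$.
\end{theorem}

\begin{proof}
Part 1 combines Propositions~\ref{Hodge} and~\ref{connected}. By part 1 and Proposition~\ref{lower bound}, the hypothesis of Proposition~\ref{components} holds. This gives part 3, together with an isomorphism $DL_K(A)/H(A) \cong G(L_e/K)$. It also shows that the connected group $MT(A)_{\Q_l} = (\G_m \cdot H(A))_{\Q_l}$ has finite index in $G_{l,K}^{alg}$, which is part 2. Finally, $H(A)$ is reductive by Remark~\ref{Hodge span}.
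\end{proof}

\begin{remark}
If one is willing to quote Deligne's inclusion $(G_{l,K}^{alg})^\circ \subseteq MT(A)_{\Q_l}$ \cite{D}, then $H(A) = L(A)$ follows at once from Proposition~\ref{lower bound}. Lemma~\ref{involutions} and the proof of Proposition~\ref{Hodge} can then be omitted.
\end{remark}

\begin{remark}\label{two definitions}
In \cite[Definition~2.2]{BK}, the group $G_{l,K,1}^{alg}$ is introduced as the Zariski closure of $\rho_l(G_K) \cap Sp(\Q_l) = \rho_l(G_{K(\mu_{l^\infty})})$. It is then identified in \cite[(3.1)]{BK} with the group of Definition~\ref{monodromy}. The two can have different components, and part 3 of the theorem requires the second description. For example, for the curve $y^2 = x^3 + 1$ over $\Q$ and $l = 3$, the first group commutes with $D$, while $DL_{\Q}(A)$ does not.

For $g \leq 3$, Theorem~\ref{main} determines the first group as well. By Bogomolov's theorem that $\rho_l(G_K)$ is open in $G_{l,K}^{alg}(\Q_l)$ \cite{Bo}, it contains $L(A)_{\Q_l}$. It therefore equals $DL_{K'}(A)_{\Q_l}$ for $K' = L_e \cap K(\mu_{l^\infty})$, and the two descriptions agree exactly when $K' = K$.
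\end{remark}

\begin{remark}
The proof shows what changes in dimension 4. The vectors $(1,1,-1,-1)$, $(1,-1,1,-1)$, and $(1,-1,-1,1)$ span the hyperplane orthogonal to $(1,1,1,1)$. The corresponding relation has even length but identifies no two weights up to sign. It is the relation among the weights of the Hodge group of Mumford's fourfolds \cite{M69}, for which $H(A) \neq L(A)$.
\end{remark}

\end{document}
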